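\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof that Random Walks Find Small Sparse Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the bicriteria approximation theorem of Kwok and Lau for small sparse cuts.
It says that in a graph containing a set of conductance $\phi$ and volume at most $k$, each of the following can be found in polynomial time:
\begin{itemize}
\item a set of conductance $O(\sqrt{\phi/\epsilon})$ and volume at most $k^{1+\epsilon}$;
\item a set of conductance $O(\sqrt{\phi\log k/\epsilon})$ and volume at most $(1+\epsilon)k$.
\end{itemize}
We give a short, self-contained proof of both statements.
It follows a single number, the norm of the part of the random walk that lies above a fixed height.
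The only tool is the Cauchy--Schwarz inequality: there is no Lov\'asz--Simonovits curve, no eigenvector, and no lemma for making a vector sparse.
The same argument gives a local implementation.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an unweighted undirected graph with $m$ edges and no isolated vertices, and write $d(v)$ for the degree of $v$.
A nonempty set $S\subseteq V$ has volume $\vol(S)=\sum_{v\in S}d(v)$ and conductance $\phi(S)=|\delta(S)|/\vol(S)$, where $\delta(S)$ consists of the edges leaving $S$.
The small sparsest cut problem asks for a set attaining $\phi_k(G)=\min_{\vol(S)\le k}\phi(S)$.
We take $k$ to be an integer no smaller than the minimum degree, so that this is defined.
The problem is connected to unique games~\cite{raghavendra-steurer} and to local graph partitioning~\cite{spielman-teng}.

Kwok and Lau~\cite{kwok-lau} proved that a random walk finds a set of conductance $O(\sqrt{\phi_k(G)/\epsilon})$ and volume at most $k^{1+\epsilon}$.
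Their result holds for very small $\epsilon$, and so it also gives a set whose volume is arbitrarily close to $k$.
Oveis Gharan and Trevisan~\cite{gharan-trevisan} independently obtained the same conductance guarantee with volume $2k^{1+\epsilon}$.
Both proofs attach a concave curve to each step of the walk, quote a lemma of Lov\'asz and Simonovits~\cite{lovasz-simonovits} comparing consecutive curves, and bound the curves by an induction over their breakpoints.
Both use eigenvectors to show that the walk is slow to leave the optimal set.
O'Donnell and Witmer~\cite{odonnell-witmer} simplified this last step for continuous time.

A second approach comes from Arora, Barak and Steurer~\cite{arora-barak-steurer} and was applied to this problem by Kwok, Lau and Lee~\cite{kwok-lau-lee}; see also~\cite{odonnell-witmer,raghavendra-schramm}.
One finds a time at which the walk has both large norm and small Rayleigh quotient, shows that the quotient stays small when the vector is truncated to a small support, and applies Cheeger rounding.
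This avoids the curve, but the truncation lemmas in these papers lose a constant factor in the volume, and so they do not give a set of volume $(1+\epsilon)k$.

\subsection{Main Results}

We give a simpler proof of the main theorem of~\cite{kwok-lau}.
We state it for an arbitrary volume budget $\ell$, so that its two parts become special cases.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, given $G$ and integers $\ell>k$, finds a set $S$ with
\begin{equation}\label{e:main}
\vol(S)<\ell
\qquad\text{and}\qquad
\phi(S)\le 10\sqrt{\phi_k(G)\,\frac{\ln \ell}{\ln(\ell/k)}}.
\end{equation}
In particular, for $k\ge2$ and every $0<\epsilon\le1$, it finds
\begin{enumerate}
\item a set $S$ with $\vol(S)\le k^{1+\epsilon}$ and $\phi(S)=O(\sqrt{\phi_k(G)/\epsilon})$;
\item a set $S$ with $\vol(S)\le(1+\epsilon)k$ and $\phi(S)=O(\sqrt{\phi_k(G)\log k/\epsilon})$.
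\end{enumerate}
\end{theorem}

The assumptions $\epsilon>1/k$ and $\epsilon>2\ln k/k$ of~\cite{kwok-lau} are not needed.
The restriction to bounded $\epsilon$ is implicit there, and any constant can replace $1$.\footnote{The proof in~\cite{kwok-lau} begins by reducing to $\epsilon\le0.01$. Some bound is necessary: for $k=3$ and any fixed $\epsilon$, in a cubic graph of large enough girth every set within the budget induces a forest and has conductance greater than $1/3$.}
A small change to the algorithm makes it local.

\begin{theorem}\label{thm:local}
There is a deterministic algorithm that takes a starting vertex, integers $\ell>k$ and a number $\varphi\in(0,1]$, uses $O(\varphi^{-1}\ell\log\ell\log(\ell/k))$ operations, and has the following property.
Every set $U$ with $\vol(U)\le k$ and $\phi(U)\le\varphi$ contains a starting vertex for which the output $S$ satisfies $\vol(S)<\ell$ and $\phi(S)\le10\sqrt{\varphi\ln\ell/\ln(\ell/k)}$.
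\end{theorem}

The running time is linear in $1/\varphi$, whereas that of the local algorithm in~\cite{kwok-lau} is quadratic.
It is measured against the budget $\ell$, which may exceed the volume of the output.
The randomized algorithm of~\cite{gharan-trevisan} has a still better dependence on $\varphi$, and it works from a random vertex of $U$.

\subsection{Techniques}

Let $f_t(u)$ be the probability that the walk is at $u$ at time $t$, divided by $d(u)$.
We study its \emph{excess} $g_t=\max\{f_t-1/\ell,\,0\}$.
The support of $g_t$ always has volume less than $\ell$, and $g_{t+1}$ is at most the result of applying one step of the walk to $g_t$.
So if no level set of the excess is a sparse cut, then $\|g_t\|$ decays geometrically and the maximum of $f_t$ soon falls to about $1/\ell$.
On the other hand, a sparse cut of volume at most $k$ keeps this maximum above $1/\sqrt{k\ell}$ for a long time.
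Comparing the two times proves the theorem.

The simplification comes from using $\|g_t\|$ as the potential.
It replaces the whole curve in the first approach.
The second approach follows $\|f_t\|$ and truncates afterwards, and must then show that much of the norm survives.
We never compare $\|g_t\|$ with $\|f_t\|$, so that step and its loss in volume both disappear.

The ingredients are classical.
That the excess of a solution over a constant is a subsolution is a basic fact of De Giorgi's method~\cite{de-giorgi}.
Grigor'yan~\cite{grigoryan} and Goel, Montenegro and Tetali~\cite[Lemma~2.1]{goel-montenegro-tetali} used the small support of the excess to bound the decay of the norm of the heat kernel.
Lemma~\ref{l:step} is the calculation behind Cheeger's inequality, in a one-step form that goes back to Mihail~\cite{mihail}.
Theorem~\ref{t:lb} is a weak form of the lower bounds in~\cite{kwok-lau,gharan-trevisan}; see also~\cite[Lemma~3.1]{goel-montenegro-tetali}.
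We prove everything that we use.

\section{Finding Small Sparse Cuts}\label{s:main}

After fixing notation and describing the algorithm, we bound the maximum of $f_t$ from above and from below.
Theorem~\ref{thm:main} follows by comparing the bounds at one value of $t$.

\subsection{Random Walk}

For real functions on $V$ we use the inner product $\langle f,g\rangle=\sum_u d(u)f(u)g(u)$ and its norm $\|\cdot\|$.
Inequalities between functions are pointwise, $f_+$ means $\max\{f,0\}$, and $\chi_S$ is the indicator of $S$.
The \emph{level sets} of a function $g\ge0$ are the nonempty sets $\{u:g(u)>r\}$ with $r\ge0$.
They all lie in the support of $g$.

The lazy random walk operator is
\[
(Wf)(u)=\frac1{d(u)}\sum_{w:\,uw\in E}\frac{f(u)+f(w)}2 .
\]
It is self-adjoint, fixes constant functions, and preserves inequalities.
For a starting vertex $v$, define
\[
f^v_t=W^t\chi_{\{v\}}/d(v)
\qquad\text{and}\qquad
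g^v_t=(f^v_t-1/\ell)_+ .
\]
We omit $v$ when it is fixed.
The excess $g_t\ge0$ has three properties:
\begin{enumerate}
\item[(a)] the support of $g_t$ has volume less than $\ell$;
\item[(b)] $g_0\le f_0$ and $g_{t+1}\le Wg_t$;
\item[(c)] $f_t\le g_t+1/\ell$.
\end{enumerate}
Property (a) holds because $f_t\ge0$ and $\langle f_t,1\rangle=\langle f_0,1\rangle=1$.
Property (c) and $g_0\le f_0$ are immediate.
Finally, $f_{t+1}-1/\ell=W(f_t-1/\ell)\le Wg_t$ and $0\le Wg_t$, which gives (b).

\subsection{Algorithm}

If some connected component has volume less than $\ell$, output it, since its conductance is zero.
Otherwise $\ell\le2m$ and $\phi_k(G)\ge1/k$.
In this case compute $g_t^v$ for all $v\in V$ and $0\le t\le\ell$, and among the level sets of these functions output one of least conductance.

This is the algorithm of~\cite{kwok-lau}, restricted to levels above $1/\ell$.
It runs in polynomial time, and by (a) its output has volume less than $\ell$.

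\subsection{Upper Bound}

One step of the walk shrinks any function whose level sets all expand.

\begin{lemma}\label{l:step}
If $g\ge0$ and every level set of $g$ has conductance at least $\psi\ge0$, then $\|Wg\|\le e^{-\psi^2/8}\|g\|$.
\end{lemma}

\begin{proof}
We may assume $\|g\|=1$, that is, $\sum_{uw\in E}(g(u)^2+g(w)^2)=1$. Put
\[
X=\frac12\sum_{uw\in E}(g(u)+g(w))^2,
\qquad\text{so that}\qquad
1-X=\frac12\sum_{uw\in E}(g(u)-g(w))^2 .
\]
The square of an average is at most the average of the squares, so the definition of $W$ gives $\|Wg\|^2\le X$.
With $S_r=\{u:g(u)^2>r\}$, we have
\[
\psi=\psi\int_0^\infty\vol(S_r)\,dr
\le\int_0^\infty|\delta(S_r)|\,dr
=\sum_{uw\in E}|g(u)^2-g(w)^2| .
\]
By Cauchy--Schwarz the last sum is at most $2\sqrt{X(1-X)}\le2\sqrt{1-X}$.
Hence $\|Wg\|^2\le X\le1-\psi^2/4\le e^{-\psi^2/4}$.
\end{proof}

\begin{theorem}\label{t:ub}
If every level set of $g_0,\dots,g_{t-1}$ has conductance at least $\psi\ge0$, then $f_t(u)\le1/\ell+e^{-t\psi^2/8}$ for every vertex $u$.
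\end{theorem}

\begin{proof}
By (b) and Lemma~\ref{l:step}, we have $\|g_0\|\le\|f_0\|\le1$ and $\|g_{s+1}\|\le\|Wg_s\|\le e^{-\psi^2/8}\|g_s\|$ for $s<t$.
By (c), $f_t(u)-1/\ell\le g_t(u)\le\|g_t\|\le e^{-t\psi^2/8}$.
\end{proof}

\subsection{Lower Bound}

We need the lower bound only when $t$ is a power of two, and then repeated squaring suffices.

\begin{theorem}\label{t:lb}
For every nonempty $U\subseteq V$ and every $t\in\{1,2,4,\dots\}$, there are $u,v\in U$ with $f_t^v(u)\ge e^{-t\phi(U)}/\vol(U)$.
\end{theorem}

\begin{proof}
Let $x=\chi_U/\sqrt{\vol(U)}$, a unit vector.
Then $\langle x,Wx\rangle=1-\phi(U)/2\ge e^{-\phi(U)}$, as $\phi(U)\le1$.
By Cauchy--Schwarz, $\langle x,W^{2s}x\rangle=\|W^sx\|^2\ge\langle x,W^sx\rangle^2$ for every $s$.
Therefore
\[
e^{-t\phi(U)}\le\langle x,W^tx\rangle
=\frac1{\vol(U)}\sum_{u,v\in U}d(u)d(v)f_t^v(u)
\le\vol(U)\max_{u,v\in U}f_t^v(u).\qedhere
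\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{s:proof}

Suppose that $\vol(U)\le k$ and $\phi(U)\le\varphi$, where $\varphi>0$, and set
\[
\tau=\frac{\ln(\ell/k)}{2\varphi}.
\]
For $v\in U$, let $\psi_v$ be the least conductance of a level set of $g_s^v$ with $0\le s\le\tau$.
One such level set is $\{v\}$, because $d(v)\le k<\ell$.
We show that some $v\in U$ satisfies
\begin{equation}\label{e:claim}
\psi_v^2\le\frac{48\ln\ell}{\tau}=96\,\varphi\,\frac{\ln\ell}{\ln(\ell/k)} .
\end{equation}
If $\tau<1$, this follows from $\psi_v\le1$.
Otherwise let $t$ be the power of two in $(\tau/2,\tau]$, and take $u,v$ from Theorem~\ref{t:lb}.
Together with Theorem~\ref{t:ub}, this gives
\[
\frac1{\sqrt{k\ell}}=\frac{e^{-\tau\varphi}}k\le f_t^v(u)\le\frac1\ell+e^{-t\psi_v^2/8}.
\]
Since $\sqrt{k\ell}\le(k+\ell)/2\le\ell-\frac12$, we get $e^{-t\psi_v^2/8}\ge\frac1{\ell(2\ell-1)}\ge\ell^{-3}$.
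Thus $t\psi_v^2\le24\ln\ell$, which proves~\eqref{e:claim}.

Now let $U$ be an optimal set and $\varphi=\phi_k(G)\ge1/k$.
Then $\tau\le k\ln(\ell/k)\le\ell$, so the algorithm examines the set attaining $\psi_v$, and~\eqref{e:main} follows.

For the two special cases, write $\ln\ell/\ln(\ell/k)=1+\ln k/\ln(\ell/k)$.
This is at most $1+1/\epsilon$ when $\ell=\lfloor k^{1+\epsilon}\rfloor+1$, giving part~(1).
It is at most $1+\ln k/\ln(1+\epsilon)\le1+2\ln k/\epsilon$ when $\ell=\lfloor(1+\epsilon)k\rfloor+1$, giving part~(2).
\qed

\section{Local Graph Partitioning}\label{s:local}

Computing $g_t$ requires $f_t$, whose support may be large.
But the analysis used only (a), (b) and (c), so it is enough to compute some nonnegative sequence with these properties.
As in~\cite{spielman-teng,kwok-lau}, we truncate after each step.
Our truncation rule is borrowed from the frequent items algorithm of Misra and Gries~\cite{misra-gries}: lower all values by the same amount until the support fits the budget.

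For a starting vertex $v$ with $d(v)<\ell$, let
\[
\tilde g_0=f_0
\qquad\text{and}\qquad
\tilde g_{t+1}=(W\tilde g_t-\theta_t)_+ ,
\]
where $\theta_t$ is the least $\theta\ge0$ for which $\{u:(W\tilde g_t)(u)>\theta\}$ has volume less than $\ell$.

\subsection{Computing the Truncated Walk}

We assume that the graph is given by adjacency lists with stored degrees, and that arithmetic has unit cost.

\begin{lemma}\label{l:local}
Properties {\rm(a)}, {\rm(b)} and {\rm(c)} hold with $\tilde g_t$ in place of $g_t$.
Given $\tilde g_t$, one can compute $\tilde g_{t+1}$ and the conductances of all its level sets in $O(\ell\log\ell)$ operations.
\end{lemma}

\begin{proof}
Properties (a) and (b) hold by construction.
If $\theta_t>0$, then by minimality the vertices with $(W\tilde g_t)(u)\ge\theta_t$ have total volume at least $\ell$.
The truncation lowers each of their values by $\theta_t$ and raises no value.
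So for every $t$,
\[
\langle\tilde g_{t+1},1\rangle\le\langle W\tilde g_t,1\rangle-\ell\theta_t=\langle\tilde g_t,1\rangle-\ell\theta_t .
\]
As $\langle\tilde g_0,1\rangle=1$, it follows that $\sum_t\theta_t\le1/\ell$.
Since $W\tilde g_t\le\tilde g_{t+1}+\theta_t$, induction gives $f_t\le\tilde g_t+\sum_{s<t}\theta_s$, and (c) follows.

By (a), fewer than $\ell$ edges meet the support of $\tilde g_t$.
We compute the at most $2\ell$ nonzero values of $W\tilde g_t$ by scanning these edges, keeping the vertices in a balanced search tree.
Sorting the values gives $\theta_t$ and the level sets of $\tilde g_{t+1}$.
Scanning the adjacency lists of the new support in sorted order gives their conductances.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Let $\tau$ be as in Section~\ref{s:proof}.
If $\tau<1$ or $d(v)\ge\ell$, output $\{v\}$; the second case does not arise for $v\in U$.
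Otherwise compute $\tilde g_t$ for $0\le t\le\tau$ and output a level set of least conductance.
By Lemma~\ref{l:local}, this takes $O(\tau\ell\log\ell)$ operations and the output has volume less than $\ell$.
The same lemma shows that Theorem~\ref{t:ub} holds for the level sets of $\tilde g_t$, because its proof uses only (b) and (c).
Theorem~\ref{t:lb} concerns $f_t$ alone.
Hence the proof of~\eqref{e:claim} applies unchanged and provides the starting vertex.
\qed

\section{Concluding Remarks}

The proof shows where the two logarithms in~\eqref{e:main} come from.
When its level sets have conductance at least $\psi$, the excess becomes negligible within $O(\ln\ell/\psi^2)$ steps.
A set of volume $k$ and conductance $\varphi$ prevents this for $\Omega(\ln(\ell/k)/\varphi)$ steps.
We have not improved the order of this tradeoff.
As Kwok and Lau observed, removing the factor $\ln\ell$ when $\ell=O(k)$ would give a polynomial time algorithm for the problem that the small set expansion conjecture~\cite{raghavendra-steurer} asserts to be NP-hard.

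\end{document}
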